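\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Fingering for the Fisher-KPP equation with advection]{Fisher-KPP equation with advection and a free boundary in higher dimensions: fingering and a new critical advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=\Delta u-\beta u_{x_1}+f(u)$ with a Stefan free boundary in $\R^N$, $N\ge2$, for $f$ of Fisher-KPP type with minimal wave speed $c_0$. If $\beta=0$, or if $N=1$ and $\beta<c_0$, every solution is known to spread or to vanish. We show that in higher dimensions this dichotomy breaks down before $\beta$ reaches $c_0$. The relevant constant is
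$$\beta_N=c_0\sqrt{1-j_{(N-3)/2}^2\big/j_{(N-1)/2}^2},\qquad \beta_2=\tfrac{\sqrt3}{2}c_0,$$
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.
(1) For $\beta\in(\beta_N,c_0)$, for every $f$ and every Stefan coefficient $\mu$, there are compactly supported data whose range grows into an infinite finger, of radius as close as we wish to $2j_{(N-1)/2}/c_0$. The finger is a sharp threshold between vanishing and spreading.
(2) For $\beta<\beta_N$ the dichotomy holds for all data when $\mu$ is large, so $\beta_N$ cannot be lowered in (1). For small $\beta/c_0$ it holds for every $\mu$.
(3) For $\beta<c_0$ fingering is the only alternative to vanishing and spreading.
(4) The advection $\beta^*$ from which on all solutions vanish does not depend on $N$, and for every $\beta<\beta^*$ we find the asymptotic shapes of a spreading population and of its range.
\end{abstract}
\maketitle

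\section{Introduction}
This paper is about the free boundary problem
\begin{equation}\label{p}
\left\{\begin{array}{ll}
u_t=\Delta u-\beta u_{x_1}+f(u), & x\in\Omega(t),\ t>0,\\
u=0,\quad u_t=\mu|\nabla u|^2, & x\in\partial\Omega(t),\ t>0,\\
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x), & x\in\Omega_0,
\end{array}\right.\tag{$P$}
\end{equation}
in $\R^N$, $N\ge2$. Here $\beta,\mu>0$, $\Omega_0$ is a bounded domain, and $f\in C^1([0,\infty))$ satisfies
\begin{equation}\label{f}
\left\{\begin{array}{l}
f(0)=f(1)=0,\quad f>0\text{ in }(0,1),\quad f<0\text{ in }(1,\infty),\\
f'(0)>0>f'(1),\quad f(u)/u\text{ is nonincreasing}.
\end{array}\right.\tag{$H$}
\end{equation}
The logistic term $u(1-u)$ is the standard example. One thinks of $u$ as the density of an invading species carried by a wind or a current, and of $\Omega(t)$ as its range. We write $a=f'(0)$ and $c_0=2\sqrt a$.

The basic fact about such models is the \emph{spreading-vanishing dichotomy}: either the range stays bounded and $u\to0$, or it fills the space and $u\to1$. For $\beta=0$ it was found in one dimension by Du and Lin \cite{DuLin}; see Du and Lou \cite{DuLou} for general $f$. For $\beta=0$ and $N\ge2$, Du and Guo \cite{DG} constructed weak solutions, and Du, Matano and Wang \cite{DMW} proved that the final range is either bounded or equal to $\R^N$. The position of a spreading front was determined up to $o(1)$ by Du, Matsuzawa and Zhou \cite{DMZ} in the radial case, and recently by Liang and Zhen \cite{LZ} in general.

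Advection has been studied in one dimension. Gu, Lin and Lou \cite{GLL1,GLL2} proved the dichotomy and found the two spreading speeds for small advection. Gu, Lou and Zhou \cite{GLZ} treated all $\beta>0$ and found exactly two critical values, $c_0$ and some $\beta^*>c_0$. The dichotomy holds for $\beta<c_0$. For $c_0\le\beta<\beta^*$ the population can survive only in a moving frame, and transition solutions appear. For $\beta\ge\beta^*$ every solution vanishes. Sun, Lou and Zhou \cite{SLZ} extended this picture to time-periodic advection.

Habitats are rarely one-dimensional, but we know of no corresponding result for \eqref{p} with $N\ge2$. Advection destroys the radial symmetry and most of the reflections used in \cite{DMW,LZ}, and the zero number arguments of \cite{GLZ} are no longer available. It turns out that the answer itself changes. There is a further critical value $\beta_N<c_0$, above which the range can grow into an infinite finger of bounded width.

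Here is the reason. Write $x=(x_1,x')$ and consider the total occupation $w=\int_0^\infty u\,dt$. If $u$ is small, then away from $\Omega_0$ the function $\omega=\mu w$ nearly solves
\begin{equation}\label{obst}
\Delta\omega-\beta\omega_{x_1}+a\omega=\chi_{\{\omega>0\}}.
\end{equation}
This equation has a solution $W_0(x')$ supported in a cylinder. Both $W_0$ and $\nabla W_0$ vanish on the boundary, which forces the \emph{second} Dirichlet eigenvalue of the cross-section to equal $a$. On the other hand, a population can settle in the cylinder, and then spreads, if the \emph{first} eigenvalue is less than $a-\beta^2/4$. So the cylinder can be left behind as a permanent trail only if
$$a-\beta^2/4\le a\,\lambda_1/\lambda_2,$$
where $\lambda_1<\lambda_2$ are the first two Dirichlet eigenvalues of a ball in $\R^{N-1}$. Equality defines $\beta_N$.

Two Liouville-type results turn this into a proof. Proposition \ref{prop:liou} shows that for $\beta>\beta_N$ a finger cannot widen. We combine it with initial data that release the population so slowly that \eqref{obst} stays accurate for all time, whatever $f$ and $\mu$ are. Proposition \ref{prop:spec} shows that among all bounded solutions of \eqref{obst} independent of $x_1$, the support of $W_0$ has the largest first eigenvalue.

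Several tools are borrowed. Integration in time is Duvaut's transformation \cite{Duv}. The nondegeneracy lemma is the usual one for the obstacle problem \cite{Caf}, reflection is used as in \cite{DMW}, and the weighted estimate follows Agmon \cite{Ag}. The proof of Proposition \ref{prop:spec} adapts Kr\"oger's gradient comparison \cite{Kr}. The word ``finger'' comes from Saffman and Taylor \cite{ST}, although here there are no walls.

Section 2 states the results. Section 3 collects preliminaries on weak solutions, traveling waves, stationary solutions and upper bounds. Section 4 analyzes the different ranges of $\beta$. Section 5 determines the shape of spreading solutions.

\section{Main Results}
We assume that $\Omega_0$ is bounded, connected and smooth, and that $u_0\in C^1(\overline\Omega_0)$ is positive in $\Omega_0$ and zero on $\partial\Omega_0$. No symmetry is assumed. Solutions are weak solutions (see subsection 3.1), extended by zero. Put
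$$\Omega(t)=\{u(t,\cdot)>0\},\qquad\Omega_\infty=\bigcup_{t>0}\Omega(t),\qquad w_\infty(x)=\int_0^\infty u(t,x)\,dt.$$
We distinguish the following situations.
\begin{itemize}
\item \emph{Vanishing}: $\Omega_\infty$ is bounded and $u(t,\cdot)\to0$ uniformly.
\item \emph{Spreading}: $u(t,\cdot+tv)\to1$ locally uniformly for some $v\in\R^N$. This includes the virtual spreading of \cite{GLZ}.
\item \emph{Transition}: $\Omega_\infty$ is unbounded, $w_\infty$ is bounded, and $u(t,\cdot)\to0$ locally uniformly.
\item \emph{Fingering}: transition with $\Omega_\infty\subset\{x_1>-C,\ |x'|<C\}$ for some $C$.
\end{itemize}

\begin{thm}[the case $0<\beta<c_0$]\label{thm:tri}
If $0<\beta<c_0$, then for every solution of \eqref{p} exactly one of vanishing, spreading and fingering happens. In the spreading case $\Omega_\infty=\R^N$ and $u(t,\cdot)\to1$ locally uniformly.
\end{thm}

Our main question is whether fingering really occurs. Let $\nu=(N-3)/2$, let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$, and define
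$$\beta_N=c_0\sqrt{1-\frac{j_\nu^2}{j_{\nu+1}^2}},\qquad R_N=\frac{j_{\nu+1}}{\sqrt a},\qquad J(s)=s^{-\nu}J_\nu(\sqrt a\,s),$$
$$W_0(x')=\frac1a\Big(1-\frac{J(|x'|)}{J(R_N)}\Big)\ \text{ for }|x'|\le R_N,\qquad W_0(x')=0\ \text{ otherwise}.$$
In the plane $\beta_2=\frac{\sqrt3}2c_0$, $R_2=\pi/\sqrt a$ and $W_0=(1+\cos\sqrt a\,x_2)/a$. In space $\beta_3\approx0.78\,c_0$.

\begin{thm}[the case $\beta_N<\beta<c_0$]\label{thm:finger}
Let $\beta_N<\beta<c_0$, $\mu>0$ and $\delta>0$. There are an ellipsoid $\Omega_0\subset\{|x_1|<L\}$, an admissible datum $\phi\in C^2(\overline\Omega_0)$ and $\sigma^*\in(0,1)$ such that for $u_0=\sigma\phi$:
\begin{itemize}
\item[(i)] vanishing happens if $0<\sigma<\sigma^*$;
\item[(ii)] spreading happens if $\sigma>\sigma^*$;
\item[(iii)] fingering happens if $\sigma=\sigma^*$. In this case $u\le\delta$ everywhere, and in the half-space $\{x_1\ge L\}$ we have
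\begin{equation}\label{width}
\{|x'|<R_N-\delta\}\subset\Omega_\infty\subset\{|x'|<R_N+\delta\},\qquad|\mu w_\infty-W_0|\le\delta.
\end{equation}
\end{itemize}
\end{thm}

\noindent
The numbers $\beta_N$ and $R_N$ do not depend on $\mu$, and they depend on $f$ only through $f'(0)$. The next theorem shows that $\beta_N$ cannot be replaced by a smaller number, for any $f$.

\begin{thm}[the case $0<\beta<\beta_N$]\label{thm:small}
Let $0<\beta<\beta_N$. There are $\theta,\mu_0>0$, depending only on $N,\beta,f$, and $\tau_N>0$, depending only on $N$, with the following properties.
\begin{itemize}
\item[(i)] For every $\mu$, a fingering solution must satisfy $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\ge\theta$.
\item[(ii)] If $\mu\ge\mu_0$, every solution vanishes or spreads.
\item[(iii)] If $\beta<\tau_Nc_0$, then for every $\mu$ every solution vanishes or spreads.
\end{itemize}
\end{thm}

\noindent
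Thus, for all $f$ and $\mu$, fingers of arbitrarily small amplitude exist for $\beta\in(\beta_N,c_0)$ and do not exist for $\beta<\beta_N$. We do not settle the endpoint $\beta=\beta_N$. Nor do we exclude fingers of large amplitude when $\tau_Nc_0\le\beta<\beta_N$ and $\mu<\mu_0$.

For larger $\beta$ we recall some facts from \cite[Subsections 3.2 and 3.3]{GLZ}. For each $\gamma<c_0$ the problem
$$U''+\gamma U'+f(U)=0\ \text{ in }(-\infty,0),\qquad U(0)=0,\quad U(-\infty)=1,\quad U'<0$$
has a unique solution $U(z;\gamma)$. The function $P(\gamma)=-\mu U'(0;\gamma)$ is positive, continuous and strictly decreasing, and $P(c_0-0)=0$. The constant of \cite{GLZ} is $\beta^*=c_0+P(-c_0)$. For $b>-c_0$ let $c^*(b)\in(0,c_0+b)$ be the unique root of $c=P(c-b)$.

\begin{thm}[the case $\beta\ge c_0$]\label{thm:large}
If $c_0\le\beta<\beta^*$, then for every solution exactly one of vanishing, spreading and transition happens, and each of them happens for some data. If $\beta\ge\beta^*$, every solution vanishes.
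\end{thm}

\noindent
So the dichotomy fails on the whole interval $(\beta_N,\beta^*)$. Finally we describe spreading. For a unit vector $n$ put
$$c(n)=\begin{cases}c^*(\beta n_1),&\beta n_1>-c_0,\\ c_0+\beta n_1,&\beta n_1\le-c_0,\end{cases}\qquad\cS=\{v\in\R^N: v\cdot n<c(n)\text{ for all }n\}.$$
Since $c(\cdot)$ is continuous, $\cS$ is open, bounded and convex.

\begin{thm}\label{thm:shape}
Let $0<\beta<\beta^*$. Then $\cS\neq\emptyset$. If spreading happens, then as $t\to\infty$:
\begin{itemize}
\item[(i)] $u(t,tv)\to1$ uniformly for $v$ in compact subsets of $\cS$, and $u(t,tv)\to0$ uniformly for $v$ outside any neighborhood of $\overline\cS$;
\item[(ii)] $t^{-1}\Omega(t)$ converges in the Hausdorff distance to the convex hull of $\{0\}\cup\overline\cS$.
\end{itemize}
\end{thm}

\section{Preliminaries}
We use the notation
$$\cA=\Delta-\beta\partial_1,\qquad\cL=\cA+a,\qquad\kappa=a-\beta^2/4,\qquad\ell=1/\mu,$$
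so that $\cL(e^{\beta x_1/2}V)=e^{\beta x_1/2}(\Delta+\kappa)V$. The adjoint of $\cA$ is $\cA^*=\Delta+\beta\partial_1$. For an open set $G$, $\lambda_1(G)$ is the infimum of $\int|\nabla\varphi|^2/\int\varphi^2$ over $C_c^\infty(G)$. Primes on $\nabla$, $\Delta$ and $B_R$ refer to $x'\in\R^{N-1}$. We put $C_R=\R\times B_R'$ and
$$\Lambda(R)=\lambda_1(B'_R)=\lambda_1(C_R)=j_\nu^2/R^2.$$
Then
\begin{equation}\label{LamRN}
\Lambda(R_N)=a-\beta_N^2/4.
\end{equation}
The function $J(|x'|)$ solves $\Delta'J+aJ=0$. It decreases on $[0,R_N]$, $R_N$ is the first positive zero of $J'$, and $J(R_N)<0$. We often use the weight
$$\zeta_\eps(x)=\exp\big(-\eps\sqrt{1+|x|^2}\big),\qquad0<\eps\le1.$$
It satisfies $|\nabla\zeta_\eps|\le\eps\zeta_\eps$ and $|D^2\zeta_\eps|\le C\eps\zeta_\eps$. Elliptic equations are understood in $W^{2,p}_{\rm loc}$ for all $p<\infty$.

\subsection{Weak solutions and the comparison principle}
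As in \cite{DG,DDG}, a weak solution is given by a bounded enthalpy $E\ge0$ such that $u=(E-\ell)_+\in H^1_{\rm loc}$ and
\begin{equation}\label{weak}
E_t=\cA u+f(u),\qquad E(0,\cdot)=u_0+\ell\chi_{\Omega_0}
\end{equation}
in the sense of distributions. Upper and lower solutions are defined by the corresponding inequalities. A classical upper (lower) solution whose boundary has outward velocity at least (at most) $\mu|\nabla u|$ is a weak one.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] There is a unique weak solution, and $\Omega(t)$ is bounded, locally uniformly in $t$.
\item[(ii)] Let a lower solution have bounded support, locally uniformly in $t$. If its enthalpy is initially below that of an upper solution, then it stays below.
\item[(iii)] $u$ is uniformly continuous on $[0,\infty)\times\R^N$. For $u_0=\sigma\phi$ it depends continuously on $\sigma>0$, uniformly on $[0,T]\times\R^N$.
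\item[(iv)] Let $\Pi$ be a half-space with boundary parallel to $e_1$, and let $x^*$ be the reflection of $x$ in $\partial\Pi$. If $u_0(x)\le u_0(x^*)$ in $\Pi$, then $u(t,x)\le u(t,x^*)$ in $\Pi$.
\end{itemize}
\end{lem}
\begin{proof}
For $\beta=0$, existence, uniqueness and comparison are proved in \cite{DG} and \cite[Section 2]{DDG}. We indicate the changes. The solution is the limit of solutions of $\partial_t\alpha_m(u)=\cA u+f(u)$, with smooth $\alpha_m$ and $\alpha_m'\ge1$. The $H^1$ bound comes from multiplying by $u_t$, and the advection term is absorbed by Cauchy's inequality. Property (iv) holds for these equations by the maximum principle, and it passes to the limit.

Comparison is proved by duality, in a ball containing the support of the lower solution. The dual equation becomes $\varphi_t+e_m(\cA^*\varphi+l_m\varphi)=g$, with the same coefficients $e_m,l_m$ as in \cite{DDG}. Since $\cA^*=e^{-\beta x_1}{\rm div}(e^{\beta x_1}\nabla)$, the required bound on $\iint e_m|\cA^*\varphi|^2$ follows on multiplying by $e^{\beta x_1}\cA^*\varphi$ in place of $\Delta\varphi$. On $[0,T]$ the support is bounded by the upper solutions $Ke^{at}(1-e^{x\cdot n-ct-C})_+$ with $|n|=1$ and $c\ge\beta+\mu Ke^{aT}$.

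DiBenedetto's theorem \cite{DiB} allows first order terms. It gives bounded $H^1$ solutions of \eqref{weak} a modulus of continuity that depends only on the equation, on $\sup u$ and on the modulus of $u_0$. Together with uniqueness this gives (iii).
\end{proof}

In particular $u$ is a classical solution where it is positive. Comparison with the equation $\bar u'=f(\bar u)$ gives $u\le1+Ce^{-ct}$.

\subsection{The time integral}
For $0<t\le\infty$ let
$$w(t,x)=\int_0^tu\,ds,\qquad F(t,x)=\int_0^tf(u)\,ds,\qquad F_\pm(t,x)=\int_0^tf(u)_\pm\,ds.$$
Then $0\le F_+\le aw$. Since $u\le1+Ce^{-ct}$ and distant points are reached late,
\begin{equation}\label{Fminus}
F_-\le C,\qquad F_-(\infty,x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
Once $u$ is positive at a point it stays positive there, by comparison with a decaying multiple of the principal eigenfunction of a small ball. Hence $\Omega(t)=\{w(t,\cdot)>0\}$ increases with $t$. Integrating \eqref{weak} gives $\cA w+F=E(t)-E(0)$. So $w(t,\cdot)\in W^{2,p}$, and the left side vanishes a.e. on $\{w=0\}$. It follows that $E=u+\ell\chi_{\Omega(t)}$ and
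\begin{equation}\label{weq}
\cA w+F=u-u_0+\ell\chi_{\Omega(t)\setminus\Omega_0}.
\end{equation}
Since $\Omega(t)$ increases, $u_t\le\cL u$ in the whole space. The local maximum estimate then gives
\begin{equation}\label{mean}
u(t,x)\le C(N,\beta,a)\int_{t-1}^t\int_{B_1(x)}u,\qquad t\ge1.
\end{equation}
Thus, if $w_\infty$ is locally integrable, $u(t,\cdot)\to0$ locally uniformly and \eqref{weq} holds at $t=\infty$ with $u=0$.

\begin{lem}\label{lem:nondeg}
\begin{itemize}
\item[(i)] There is $r_0=r_0(N,\beta,a)>0$ such that if $y\in\Omega(t)$, $t\le\infty$, $r\le r_0$ and $B_r(y)\cap\Omega_0=\emptyset$, then $\sup_{B_r(y)}w(t,\cdot)\ge\ell r^2/(8N)$.
\item[(ii)] $\Omega_\infty$ is connected.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may take $t<\infty$. Choose $r_0$ with $ar_0^2\le4N$ and $\beta r_0\le N$, and put $p=\ell|x-y|^2/(8N)$. If the claim fails, then $\cA w\ge\ell-aw\ge\ell/2\ge\cA p$ in $\Omega(t)\cap B_r(y)$, and $w\le p$ on the boundary of this set. Hence $w(t,y)\le0$, a contradiction.

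(ii) Suppose a component $G$ misses $\Omega_0$. Then $z=w\chi_G$ vanishes at $t=0$ and satisfies $z_t\le\cL z$ where $z>0$. Multiplying by $z$ and using Gronwall's inequality gives $z\equiv0$, which is absurd.
\end{proof}

We refer to (i) as \emph{nondegeneracy}. The same proof applies, with $\ell=1$, to the limit equations below.

\begin{lem}\label{lem:trap}
Let $G\supset\overline\Omega_0$ be a smooth bounded domain with $\lambda_1(G)>\kappa$, and let $u_0=\sigma\phi$. Then $\Omega_\infty\subset G$ for small $\sigma$. If vanishing happens for $\sigma=\sigma_0$, with $\overline\Omega_\infty\subset G$, then $\Omega_\infty\subset G$ for all $\sigma$ near $\sigma_0$.
\end{lem}
\begin{proof}
Let $K\subset G$ be compact. Let $\bar w\ge0$ be a small multiple of the principal eigenfunction of $\cL$ in $G$, times a cutoff function in $C_c^\infty(G)$ that equals $1$ near $K$. Then $\cL\bar w\le\ell$ everywhere, and $\cL\bar w\le-\delta$ on $K$ for some $\delta>0$.

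Suppose that $\Omega(T)\subset K$ and $u(T,\cdot)\le\delta$, and put $z=\int_T^tu\,ds-\bar w$. Where $z>0$ we have $x\in\Omega(t)$, so by \eqref{weq}
$$z_t\le\cL z+\cL\bar w+u(T,\cdot)-\ell\chi_{\R^N\setminus\Omega(T)}\le\cL z.$$
As above $z_+\equiv0$, and hence $\Omega_\infty\subset G$.

The first claim is the case $T=0$. For the second, let $K$ be a neighborhood of $\overline{\Omega_\infty(\sigma_0)}$ and choose $T$ with $u(T,\cdot\,;\sigma_0)\le\delta/2$. For $\sigma$ near $\sigma_0$, continuous dependence gives $u(T,\cdot)\le\delta$, and together with nondegeneracy it gives $\Omega(T)\subset K$.
\end{proof}

\subsection{Traveling waves}
We have $c(n)\le c_0+\beta n_1$, and $P$ is positive and decreasing. Therefore
\begin{equation}\label{Salt}
\cS=\big\{v:\ |v-\beta e_1|<c_0,\ \ v\cdot n<P((v-\beta e_1)\cdot n)\text{ for all }|n|=1\big\}.
\end{equation}

\begin{lem}\label{lem:S}
If $\beta<\beta^*$ then $\cS\ne\emptyset$. If $\beta<c_0$ then $0\in\cS$.
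\end{lem}
\begin{proof}
The second claim is clear from \eqref{Salt}. For the first we show that
$$sP(\gamma)\le P(s\gamma)\qquad\text{for }\gamma<0,\ 0<s\le1.$$
Write $-U'(\cdot\,;\gamma)=p_\gamma(U)$. Then $p_\gamma'=\gamma-f/p_\gamma$ on $[0,1)$ and $p_\gamma(1)=0$. The function $z=sp_\gamma-p_{s\gamma}$ satisfies $z'=f\,(1/p_{s\gamma}-s/p_\gamma)\ge0$ wherever $z>0$. Since $z(1)=0$, we get $z(0)\le0$, as required.

If $c_0\le\beta<\beta^*$, choose $\gamma\in(-c_0,0)$ so close to $-c_0$ that $\beta+\gamma<P(\gamma)$. Then $(\beta+\gamma)n_1<P(\gamma n_1)$ for all $n_1\in[-1,1]$. Hence $(\beta+\gamma)e_1\in\cS$.
\end{proof}

\begin{lem}\label{lem:ball}
Let $K\subset\cS$ be compact. For all large $R$ and all $v\in K$, the problem
$$\Delta Q+(v-\beta e_1)\cdot\nabla Q+f(Q)=0\ \text{ in }B_R,\qquad Q=0\ \text{ on }\partial B_R$$
has a solution $Q^v_R$ with $0<Q^v_R<1$, continuous in $v$, such that $Q^v_R(x-tv)$ is a lower solution of \eqref{p}. Moreover $Q_R^v(0)\to1$ as $R\to\infty$, uniformly on $K$.
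\end{lem}
\begin{proof}
For large $R$ we have $\lambda_1(B_R)<a-|v-\beta e_1|^2/4$ on $K$. By \eqref{f} and the standard theory of logistic equations, there is then a unique positive solution. It increases with the domain and depends continuously on $v$ in $C^1(\overline B_R)$.

Fix a unit vector $n$. The balls $B_R(-Rn)$ increase to the half-space $\{x\cdot n<0\}$. The corresponding solutions increase to a solution $Q_\infty$, with $C^1$ convergence up to the boundary point $0$. This limit dominates the solution on every ball contained in the half-space. Hence it is invariant under translations orthogonal to $n$ and nonincreasing in $x\cdot n$. So $Q_\infty=U(x\cdot n;\gamma)$ with $\gamma=(v-\beta e_1)\cdot n$.

Thus $\mu|\nabla Q_R^v(Rn)|$ increases to $P(\gamma)$, which exceeds $v\cdot n$ by \eqref{Salt}. By Dini's theorem the convergence is uniform in $(v,n)$. This gives the boundary inequality for a lower solution. In the same way $\lim_{R\to\infty}Q^v_R$ is invariant under all translations, so it equals $1$, and Dini's theorem applies again.
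\end{proof}

\subsection{Stationary solutions in the cross-section}
The following inequality is an equality for $W_0$. The positivity set is not assumed to be bounded or smooth.

\begin{prop}\label{prop:spec}
Let $W\ge0$, $W\not\equiv0$, be a bounded solution of $\Delta'W+aW=\chi_{\{W>0\}}$ in $\R^{N-1}$. Then $\lambda_1(\{W>0\})\le\Lambda(R_N)$.
\end{prop}
\begin{proof}
We scale so that $a=1$ and drop the primes. Put $D=\{W>0\}$ and $h=W-1$. Then $\Delta h=-h$ in $D$, and $(h,\nabla h)=(-1,0)$ outside $D$. The radial model is $v(r)=-J(r)/J(R_N)$, $0\le r\le R_N$. It decreases to $v(R_N)=-1$.

\emph{Step 1. A gradient bound.} By the product formula for $J_\nu$,
$$-\frac{v'}{v}=\sum_i\frac{2r}{j_{\nu,i}^2-r^2},$$
where $j_{\nu,i}$ are the positive zeros of $J_\nu$. Hence the polar angle of the point $(v(r),-v'(r))$ increases strictly from $0$ to $\pi$. So there is a continuous function $\mathcal K$ on the closed upper half-plane, homogeneous of degree one, that equals $1$ on this curve. We claim that
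$$K:=\sup\mathcal K(h,|\nabla h|)\le1.$$

The supremum is finite, since $W$ and $\nabla W$ are bounded. Suppose $K>1$. Passing to a limit of translates of $W$, we may assume that it is attained at some $x_0$. The limit solves the same equation, because the left side vanishes a.e. on its zero set.

The points $(h,|\nabla h|)$ lie under the curve $K(v,-v')$. So we can write $h=Kv(\rho)$, where
$$0\le\rho\le\rho_1:=v^{-1}(-1/K)<R_N,\qquad g:=|\nabla\rho|^2\le1\ \text{ on }\{\rho>0\}.$$
The set $Z=\{\rho>0,\ g=1\}$ is contained in $D$ and is relatively closed in $\{\rho>0\}$.

The set $Z$ is not empty. Indeed $x_0\in Z$ unless $\rho(x_0)=0$. In that case $\rho\le|x-x_0|$, so $B_{\rho_1}(x_0)\subset D$ and $h\ge Kv(|x-x_0|)$ in this ball. The spherical means of $h$ about $x_0$ equal $Kv(r)$ for $r<\rho_1$. Hence $\rho=|x-x_0|$ in the ball, and again $Z\ne\emptyset$.

The set $Z$ is open. In $D\cap\{\rho>0\}$ the equation for $h$ reads
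$$\Delta\rho=\frac{N-2}\rho+(g-1)\Big(\frac{N-2}\rho+\frac{v(\rho)}{v'(\rho)}\Big).$$
Near a point of $Z$, write $O_*$ for quantities bounded by $C(|\nabla g|+1-g)$. Then $\nabla\rho\cdot\nabla\Delta\rho=-(N-2)/\rho^2+O_*$. Since $D^2\rho\,\nabla\rho=\nabla g/2$, the trace of $D^2\rho$ on the $(N-2)$-dimensional space $(\nabla\rho)^\perp$ is $(N-2)/\rho+O_*$. So $|D^2\rho|^2\ge(N-2)/\rho^2+O_*$ by Cauchy's inequality, and
$$\tfrac12\Delta g=|D^2\rho|^2+\nabla\rho\cdot\nabla\Delta\rho\ge-C(|\nabla g|+1-g).$$
By the strong maximum principle $g\equiv1$ near the point.

Consequently a forward integral curve of $\nabla\rho$ that starts in $Z$ never leaves $Z$, and $\rho$ grows along it at unit rate. This contradicts $\rho\le\rho_1$. The claim follows. It means that
\begin{equation}\label{grad}
h\le v(0),\qquad|\nabla h|\le|v'(v^{-1}(h))|.
\end{equation}

\emph{Step 2. A test function.} Let $k=j_\nu/j_{\nu+1}<1$, so that $\Lambda(R_N)=k^2$. Define $\Gamma$ by $\Gamma(v(r))=J(kr)$. Then $\Gamma(-1)=0$, and $\Gamma$ is positive and smooth on $(-1,v(0)]$, because $J$ is a smooth function of $r^2$. The derivative $\Gamma'(v(r))$ is a positive multiple of
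$$\prod_i\frac{1-k^2r^2/j_{\nu+1,i}^2}{1-r^2/j_{\nu+1,i}^2},$$
which increases with $r$. So $\Gamma$ is concave. The equation for $J(k|x|)$ reads $\Gamma''(v)v'^2-\Gamma'(v)v=-k^2\Gamma(v)$. By \eqref{grad}, $\varphi=\Gamma(h)$ therefore satisfies
$$\Delta\varphi=\Gamma''(h)|\nabla h|^2-\Gamma'(h)h\ge-k^2\varphi\quad\text{in }D.$$
It is bounded and continuous, and it vanishes on $\partial D$. Multiplying by $(\varphi-\delta)_+\zeta_\eps^2$ gives
$$\lambda_1(D)\int(\varphi-\delta)_+^2\zeta_\eps^2\le\int\big|\nabla\big((\varphi-\delta)_+\zeta_\eps\big)\big|^2\le(k^2+\eps^2)\int\varphi^2\zeta_\eps^2.$$
Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Upper bound estimates}
\begin{lem}\label{lem:harn}
If $w_\infty$ is bounded, then $\lambda_1(\Omega_\infty)\ge\kappa$. Conversely, if $\beta<c_0$ and $\lambda_1(\Omega_\infty)\ge\kappa$, then
$$w_\infty\le M,\qquad\limsup_{|x|\to\infty}\mu w_\infty(x)\le M_0.$$
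Here $M$ depends only on $N,\beta,\mu,f$ and an upper bound for $u_0$, and $M_0$ only on $N,\beta,a$. For $\beta\le c_0/2$ one can take $M_0=A_N/a$, where $A_N$ depends only on $N$.
\end{lem}
\begin{proof}
If $\lambda_1(\Omega_\infty)<\kappa$, there are $T$ and a smooth domain $G\Subset\Omega(T)$ with $\lambda_1(G)<\kappa$. A small multiple of the principal eigenfunction of $\cL$ in $G$ is a stationary lower solution below $u(T,\cdot)$. So $w_\infty=\infty$ in $G$.

Now let $\lambda_1(\Omega_\infty)\ge\kappa>0$, and define $R$ by $\lambda_1(B_R)=\kappa/2$. Every ball of radius $R$ contains a zero of $w_\infty$. We use Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT}: if $z\ge0$ solves $\cA z+qz=g$ in $B_{4R}$, then
$$\sup_{B_R}z\le C\big(\inf_{B_R}z+\|g\|_\infty\big),\qquad C=C(N,\beta,R,\|q\|_\infty).$$
Applying it to \eqref{weq} with $q=F/w$ gives $w(t,\cdot)\le M$ for all $t$. Next apply it at $t=\infty$, far from $\Omega_0$, with $q=F_+/w\in[0,a]$ and $g=\ell\chi_{\Omega_\infty}+F_-$. By \eqref{Fminus} this gives the second bound. The last statement follows by scaling.
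\end{proof}

\begin{lem}\label{lem:agmon}
Let $\gamma>0$. Suppose that either
\begin{itemize}
\item[(a)] $\lambda_1(\Omega_\infty)>\kappa+\gamma^2$, or
\item[(b)] $w_\infty$ is bounded and $\limsup_{|x|\to\infty}\mu w_\infty<\gamma^{-2}$.
\end{itemize}
Then $w_\infty\in L^2_{\rm loc}$, and $\Omega_\infty\subset\{\gamma|x|\le\beta x_1/2+C\}$ for some $C$.
\end{lem}
\begin{proof}
The function $V=e^{-\beta x_1/2}w(t,\cdot)$ has compact support. By \eqref{weq} it satisfies $\Delta V+\kappa V\ge e^{-\beta x_1/2}(\ell\chi_{\Omega(t)\setminus\Omega_0}-u_0)$. Multiplying by $\xi^2V$, with $\xi$ locally Lipschitz, we get
$$(\lambda_1(\Omega_\infty)-\kappa)\int\xi^2V^2+\int_{\Omega(t)\setminus\Omega_0}\frac{\xi^2V^2}{\mu w}\le\int|\nabla\xi|^2V^2+\int e^{-\beta x_1/2}u_0\xi^2V.$$
In case (a) take $\xi=e^{\gamma|x|}$. In case (b) the first term is nonnegative by Lemma \ref{lem:harn}, and we take the same $\xi$, cut off to vanish on a large ball. In both cases $\int e^{2\gamma|x|}V^2\le C$ uniformly in $t$.

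Since $\cL w\ge0$ outside $\Omega_0$, the local maximum estimate gives $w_\infty\le Ce^{\beta x_1/2-\gamma|x|}$ for large $|x|$. Nondegeneracy finishes the proof.
\end{proof}

\section{Influence of the advection on the long time behavior}

\subsection{A necessary and sufficient condition for spreading}
\begin{lem}\label{lem:crit}
Let $\beta<\beta^*$. Spreading is equivalent to each of the following.
\begin{itemize}
\item[(a)] $\sup w_\infty=\infty$.
\item[(b)] For all $R,\eta>0$ there are $t_0\ge1$ and $x_0$ with $u(t_0,\cdot)\ge1-\eta$ on $\overline B_R(x_0)$.
\item[(c)] $u(t,tv)\to1$ uniformly for $v$ in compact subsets of $\cS$.
\end{itemize}
For $u_0=\sigma\phi$, the set of $\sigma$ for which spreading happens is open. Spreading happens if $u_0\ge1$ on a sufficiently large ball.
\end{lem}
\begin{proof}
Let $K$ and $R$ be as in Lemma \ref{lem:ball}. Suppose that
\begin{equation}\label{seed}
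u(t_0,\cdot)>\max_{v\in K}\|Q^v_R\|_\infty\quad\text{on }\overline B_R(x_0).
\end{equation}
Note that the right side is less than $1$. By comparison,
$$u(t_0+t,x_0+tv)\ge Q^v_R(0)\qquad\text{for }v\in K,\ t\ge0.$$
Since $K$ and the large number $R$ are arbitrary, (b) implies (c). Clearly (c) implies spreading, and spreading implies (b). If \eqref{seed} holds for a single ball $K$, then $u$ is bounded below on the growing balls $x_0+tK$, and (a) follows. So (b) implies (a). Moreover \eqref{seed} is an open condition on $\sigma$. Hence all the assertions follow once we prove that (a) implies (b).

Suppose that (b) fails for some $R$ and some $\eta\in(0,1)$. We claim that for some $c>0$,
\begin{equation}\label{prod}
\int_{B_R(y)}f(u)_+\,dx\ge c\int_{B_R(y)}u\,dx\qquad\text{for all }t\ge1,\ y\in\R^N.
\end{equation}
This is clear if $u\le1-\eta/2$ in the ball. Otherwise $u$ takes the value $1-3\eta/4$ in the closed ball. By uniform continuity the left side is then bounded below by a positive constant, while $u$ is bounded above. This proves \eqref{prod}.

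Let $\zeta$ be any translate of $\zeta_\eps$. Integrate \eqref{prod} against $\zeta(y)$ and in time, and use \eqref{Fminus}. With $c'=ce^{-2R}$ we obtain
$$\int F\zeta\ge c'\int w\zeta-C\int\zeta.$$
On the other hand \eqref{weq} gives
$$\int F\zeta\le-\int w\cA^*\zeta+C\int\zeta\le C\eps\int w\zeta+C\int\zeta.$$
For small $\eps$ this bounds $\int w\zeta$, independently of $t$ and of the translate. Since $\cL w\ge-u_0$, the local maximum estimate shows that $w_\infty$ is bounded.
\end{proof}

Together with \eqref{mean}, the lemma shows that for $\beta<\beta^*$ exactly one of vanishing, spreading and transition happens. In particular vanishing happens whenever $\Omega_\infty$ is bounded.

\subsection{Problem with small advection: proofs of Theorems \ref{thm:tri} and \ref{thm:small}}
Let $0<\beta<c_0$. For $0\le\eta\le a$ let $\cE_\eta$ be the set of functions $\omega\ge0$ on $\R^N$ such that
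$$\cA\omega+q\omega=\chi_{\{\omega>0\}}\ \text{ for some }q(x)\in[a-\eta,a],\qquad\lambda_1(\{\omega>0\})\ge\kappa.$$
These functions are nondegenerate, and $\omega\le M_0$ by the proof of Lemma \ref{lem:harn}.

If $\omega_k\in\cE_{\eta_k}$ and $\eta_k\to\eta$, then a subsequence converges in $C^1_{\rm loc}$ to some $\omega\in\cE_\eta$. Indeed, compact subsets of $\{\omega>0\}$ lie in $\{\omega_k>0\}$ for large $k$. This gives the eigenvalue bound and the equation on $\{\omega>0\}$, and on $\{\omega=0\}$ both sides of the equation vanish a.e.

In the same way, suppose that $w_\infty$ is bounded and $|x^k|\to\infty$. By \eqref{Fminus} and \eqref{weq}, a subsequence of $\mu w_\infty(x^k+\cdot)$ converges to an element of $\cE_a$. The limit is nonzero if $x^k\in\Omega_\infty$.

\medskip\noindent{\bf Proof of Theorem \ref{thm:tri}.}
The statement on spreading follows from Lemma \ref{lem:crit}, since $0\in\cS$. It remains to show that transition implies fingering. Lemma \ref{lem:agmon}(b), with small $\gamma$, shows that $x_1$ is bounded below on $\Omega_\infty$. We must bound $|x'|$.

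Let $\Omega_0\subset C_D$. If $|y'|\ge|z'|+2D$, then $\Omega_0$ lies on the same side as $(x_1,z')$ of the hyperplane that bisects $(x_1,y')$ and $(x_1,z')$. So Lemma \ref{lem:basic}(iv) gives
\begin{equation}\label{refl}
w_\infty(x_1,y')\le w_\infty(x_1,z')\qquad\text{if }|y'|\ge|z'|+2D.
\end{equation}
Suppose that $|x'|$ is unbounded on $\Omega_\infty$. By nondegeneracy there are points $(s_k,y_k')$ with $|y_k'|\to\infty$ and $w_\infty(s_k,y'_k)\ge c>0$. The functions
$$g_k(\rho)=\int_\R e^{-|s|}\sup_{|y'|\ge\rho}w_\infty(s_k+s,y')\,ds$$
are nonincreasing and uniformly bounded. Hence there are $\rho_k\in[|y'_k|/4,|y'_k|/2]$ and $l_k\to\infty$ with $g_k(\rho_k-l_k)-g_k(\rho_k+l_k)\to0$.

Choose $|z'_k|=\rho_k$, and let $\omega\in\cE_a$ be a limit of $\mu w_\infty((s_k,z_k')+\cdot)$. For $\rho_k-l_k\le|z'|\le\rho_k+l_k-2D$, \eqref{refl} places $w_\infty(s_k+s,z')$ between the suprema that appear in $g_k(\rho_k\pm l_k)$. So $\omega$ depends on $x_1$ only. Also $\omega(0)\ge\mu c$ by \eqref{refl}.

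Let $(\alpha,\alpha')$ be the component of $\{\omega>0\}\subset\R$ containing $0$. The eigenvalue bound gives $\alpha'-\alpha\le\pi/\sqrt\kappa$. Hence $\varphi=e^{-\beta x_1/2}\sin(\sqrt\kappa(x_1-\alpha))$ is positive on this interval, and it solves $(\cA^*+a)\varphi=0$. Since $\omega=\omega'=0$ at both ends, $\int_\alpha^{\alpha'}\varphi\,\cL\omega=0$. But $\cL\omega\ge1$ on the interval, a contradiction.\hfill$\Box$

\begin{lem}\label{lem:empty}
If $0<\beta<\beta_N$, then $\cE_\eta=\{0\}$ for some $\eta>0$.
\end{lem}
\begin{proof}
Otherwise translation, nondegeneracy and compactness give a nonzero $\omega\in\cE_0$, which solves \eqref{obst}. Multiply \eqref{obst} by $\omega_{x_1}\zeta_\eps$ and integrate by parts:
\begin{align*}
\beta\int\omega_{x_1}^2\zeta_\eps&=\int\Big(\frac{|\nabla\omega|^2}2-\frac{a\omega^2}2+\omega\Big)\partial_1\zeta_\eps-\int\omega_{x_1}\nabla\omega\cdot\nabla\zeta_\eps\\
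&\le C\eps\int_{\{\omega>0\}}\zeta_\eps.
\end{align*}
By Fubini's theorem, for every $R$,
$$\int_{\{\omega>0\}}\zeta_\eps(y)\int_{B_R(y)}\omega_{x_1}^2\,dx\,dy\le C(R)\,\eps\int_{\{\omega>0\}}\zeta_\eps.$$
So there are points $y^k\in\{\omega>0\}$ with $\int_{B_k(y^k)}\omega_{x_1}^2\to0$. A limit of $\omega(y^k+\cdot)$ is a nonzero element $W(x')$ of $\cE_0$. Proposition \ref{prop:spec} and \eqref{LamRN} now give
$$a-\beta^2/4\le\lambda_1(\{W>0\})\le a-\beta_N^2/4,$$
which contradicts $\beta<\beta_N$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:small}.}
(i) Take $\eta$ from Lemma \ref{lem:empty}, and choose $\theta\in(0,1)$ with $f(\theta)/\theta\ge a-\eta$. Suppose that a fingering solution has $\limsup\|u(t,\cdot)\|_\infty<\theta$. Distant points are reached late, so $(a-\eta)w_\infty\le F(\infty,\cdot)\le aw_\infty$ for large $|x|$. Along an unbounded sequence in $\Omega_\infty$ we then obtain a nonzero element of $\cE_\eta$, which is impossible.

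(ii) By \eqref{mean} and Lemma \ref{lem:harn}, a fingering solution satisfies
$$\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le C(N,\beta,a)/\mu.$$
For large $\mu$ this contradicts (i).

(iii) Let $\tau_N=\min\{1/2,(2A_N)^{-1/2}\}$. If $\beta<\tau_Nc_0$ and spreading does not happen, Lemma \ref{lem:agmon}(b) applies with $\gamma=\sqrt{a/(2A_N)}>\beta/2$. So $\Omega_\infty$ is bounded.\hfill$\Box$

\subsection{Problem with medium-sized advection: $\beta_N<\beta<c_0$}
Define $R_a$ and $R_\kappa$ by $\Lambda(R_a)=a$ and $\Lambda(R_\kappa)=\kappa$. By \eqref{LamRN}, the assumption $\beta>\beta_N$ says that $R_N<R_\kappa$. Fix $r_1$ with
$$R_a<r_1<R_N<R_\kappa.$$

\subsubsection{A Liouville-type theorem}
We first record that positive perturbations grow downstream.

\begin{lem}\label{lem:ode}
\begin{itemize}
\item[(i)] Let $0<\gamma<\beta^2/4$. If $m$ and $m'$ are bounded and $m''-\beta m'+\gamma m\le0$ on $(X,\infty)$, then $m\le0$ there.
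\item[(ii)] Let $b>\Lambda(r_1)$. If $z\ge0$ is bounded in $C^1$ and $\cA z+bz\le0$ in $(X,\infty)\times B'_{r_1}$, then $z=0$ there.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $0<\lambda_-<\lambda_+$ be the roots of $\lambda^2-\beta\lambda+\gamma$. The function $e^{-\lambda_+s}(m'-\lambda_-m)$ is nonincreasing and tends to $0$, so it is nonnegative. Hence $e^{-\lambda_-s}m$ is nondecreasing, and it also tends to $0$.

(ii) Let $\psi>0$ be the principal eigenfunction of $B'_{r_1}$, and let $m=\int_{B'_{r_1}}z\psi\,dx'\ge0$. Green's formula gives $m''-\beta m'+(b-\Lambda(r_1))m\le0$. Since $m\ge0$, (i) applies with any small $\gamma$.
\end{proof}

In the next statement the cylinder $C_r$ plays the role of the initial range, and $C_0=\emptyset$.

\begin{prop}\label{prop:liou}
Let $0\le r\le r_1$. Let $\omega\ge0$ be bounded, radial and nonincreasing in $x'$, and zero outside $C_{R_\kappa}$. Suppose that
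$$\cL\omega=\chi_{\{\omega>0\}\setminus C_r}\quad\text{in }\R^N.$$
Then $\omega=0$ outside $C_{R_N}$. If $r=0$, then either $\omega\equiv W_0$ or $\omega\to0$ uniformly as $x_1\to+\infty$.
\end{prop}
\begin{proof}
\emph{Step 1. Solutions independent of $x_1$.} We show that there is at most one such solution $W\not\equiv0$, and that $\{W>0\}=B'_R$ with
$$r<R_a<R\le R_N.$$
We have $W(R)=W'(R)=0$. So $R>r$, since otherwise $W$ would solve a homogeneous equation with zero Cauchy data. Also $R$ determines $W$.

If $r=0$, then $W=1/a+cJ$ in $B'_R$. Monotonicity gives $c>0$ and then $R=R_N$, so $W=W_0$.

Let $r>0$, and put $I(s)=\int_{B'_s}J=-|\partial B_s'|J'(s)/a$. This function increases strictly on $[0,R_a]$ and decreases strictly on $[R_a,R_N]$, with $I(0)=I(R_N)=0$. For $r<s\le R$, Green's formula gives
$$I(s)-I(r)=|\partial B'_s|\,(W'J-WJ')(s).$$
At $s=R_N$ the left side would be negative and the right side nonnegative. Hence $R<R_N$. At $s=R$ we get $I(R)=I(r)$. This forces $r<R_a<R$ and determines $R$.

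\emph{Step 2. Limits as $x_1\to\pm\infty$.} The bounded function
$$H(x_1)=\int\Big(\tfrac12|\nabla'\omega|^2-\tfrac12\omega_{x_1}^2-\tfrac a2\omega^2+\chi_{\{|x'|>r\}}\omega\Big)dx'$$
satisfies $H'=-\beta\int\omega_{x_1}^2dx'$. So $\omega_{x_1}\in L^2(\R^N)$, and all limits of translates of $\omega$ as $x_1\to\pm\infty$ are independent of $x_1$. By Step 1 and continuity, $\omega$ converges at each end, in $C^1$, to $0$ or to $W$.

The corresponding values of $H$ are $0$ and $\frac12\int_{|x'|>r}W>0$. Hence either $\omega\equiv0$, or $\omega\equiv W$, or $\omega$ tends to $W$ at $-\infty$ and to $0$ at $+\infty$. It remains to show that $\omega\le W$ in the last case.

Put $d=\omega-W$ and suppose that $d_+\not\equiv0$. Note that $d\,\cL d\ge0$. For each $\delta>0$ and all sufficiently negative $s$, convergence to $W$ and nondegeneracy give
\begin{equation}\label{supp}
B'_{R-\delta}\subset\{\omega(s,\cdot)>0\}\subset B'_{R+\delta}.
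\end{equation}

\emph{Step 3. A bound on downstream growth.} Let $z=d$ or $z=d_+$, and let $y(s)=\int z(s,x')^2dx'$. From $z\,\cL d\ge0$ we get
\begin{equation}\label{yineq}
y''-\beta y'+2ay\ge2\int|\nabla z|^2dx'.
\end{equation}
Equivalently,
$$(e^{-\beta s}y)''\ge2e^{-\beta s}\int\Big(\big(z_{x_1}-\tfrac\beta2z\big)^2+|\nabla'z|^2-\kappa z^2\Big)dx'.$$
The right side is nonnegative because $z=0$ outside $C_{R_\kappa}$. So $e^{-\beta s}y$ is convex. It tends to $0$ at $+\infty$, hence it is nonincreasing. Writing $\|\cdot\|$ for the norm of $L^2(\R^{N-1})$, we obtain
\begin{equation}\label{growth}
\|d(s+\tau)\|\le e^{\beta\tau/2}\|d(s)\|\quad(\tau\ge0),\qquad\|d_+(s)\|^2\ge ce^{\beta s}\quad(s\ll0).
\end{equation}

\emph{Step 4. The profile of $d$ upstream.} Let $\Lambda_1<\Lambda_2<\cdots$ be the radial Dirichlet eigenvalues of $B'_R$, and let $\psi>0$ be the first eigenfunction, with $\|\psi\|=1$. Since $R_a<R\le R_N<R_\kappa$ and $j_{\nu,2}>j_{\nu+1}$,
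\begin{equation}\label{gap}
\kappa<\Lambda_1<a<\Lambda_2.
\end{equation}
Put $n(s)=\sup_{s'\le s}\|d(s')\|>0$. We claim that
\begin{equation}\label{prof}
d(s,\cdot)/n(s)\to-\psi\quad\text{locally uniformly in }B_R'\text{ as }s\to-\infty.
\end{equation}

Let $s_k\to-\infty$. Choose $s_k'\le s_k$ with $\|d(s'_k)\|/n(s_k)\to1$, and put $d_k(s,x')=d(s_k'+s,x')/n(s_k)$. Then $\|d_k(s)\|\le1$ for $s\le s_k-s_k'$, and $\|d_k(s)\|\le e^{\beta s/2}$ for $s\ge0$ by \eqref{growth}. Since $d_k\cL d_k\ge0$, the $d_k$ are locally bounded in $H^1$ and in $L^\infty$. By \eqref{supp}, $\cL d_k=0$ on any compact subset of $C_R$ for large $k$.

So a subsequence converges, locally uniformly in $C_R$, to a solution of $\cL d_\infty=0$. By \eqref{supp} and the bounds above, $d_\infty\in H^1_{\rm loc}(\R^N)$ vanishes outside $C_R$, and $\|d_\infty(0)\|=1$.

Expand $d_\infty$ in radial eigenfunctions. The $i$th coefficient is a combination of the two exponentials with exponents $\beta/2\pm\sqrt{\Lambda_i-\kappa}$. It is bounded for $s\le0$ and is $O(e^{\beta s/2})$ for $s\ge0$. By \eqref{gap} the only exponent in $[0,\beta/2]$ is $\lambda=\beta/2-\sqrt{\Lambda_1-\kappa}>0$. Thus $d_\infty=\pm e^{\lambda s}\psi$.

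Since $\lambda>0$ and $\|d_k(s)\|\le1$ for $s\le s_k-s'_k$, we must have $s_k-s_k'\to0$. So every limit of $d(s,\cdot)/n(s)$ is $\pm\psi$.

To find the sign, let $m(s)=\int_{B'_R}d\,\psi\,dx'$. In $C_R$ we have $\cL d\le0$, and on $\partial C_R$ we have $d\ge0$. Hence
$$m''-\beta m'+(a-\Lambda_1)m=\int_{B'_R}\psi\,\cL d-\int_{\partial B'_R}d\,|\nabla'\psi|\le0.$$
By \eqref{gap} and Lemma \ref{lem:ode}(i), $m\le0$ on $\R$. This proves \eqref{prof}.

\emph{Step 5. Conclusion.} Let $\delta>0$. By \eqref{supp} and \eqref{prof}, $d_+(s,\cdot)$ is supported in the shell $R-\delta\le|x'|\le R+\delta$ for all $s\ll0$. Choose $\delta$ so small that the first eigenvalue of this shell exceeds $a+1$. Then \eqref{yineq} gives $y''-\beta y'\ge2y$ for $y=\|d_+\|^2$ and $s\ll0$. Since $y$ is bounded, the maximum principle gives $y\le Ce^{\lambda's}$, where $\lambda'>\beta$ is the positive root of $\lambda^2-\beta\lambda=2$. This contradicts \eqref{growth}.
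\end{proof}

\subsubsection{Proof of Theorem \ref{thm:finger}}
We may assume that $r_1<R_N-\delta$ and $R_N+\delta<R_\kappa$. We will choose first a small $\eps>0$ and then a large $L$.

\medskip
\emph{Step 1. The initial data.} Define $\rho<R_\kappa$ by $\Lambda(\rho)=\kappa+\eps$. We take $\eps$ so small that $\rho>R_N+\delta$ and $f(2)+4\eps\le0$. Let
$$\Omega_0=\{|x'|<r(x_1)\},\qquad r(x_1)=\rho\sqrt{(1-x_1^2/L^2)_+}.$$
Note that $|r(x_1+s)-r(x_1)|\le\rho\sqrt{2|s|/L}$. For large $L$ we have $\lambda_1(\Omega_0)<\kappa+2\eps$. So the problem
$$\cA\phi+f(\phi)+2\eps\phi=0\ \text{ in }\Omega_0,\qquad\phi=0\ \text{ on }\partial\Omega_0$$
has a maximal solution $\phi$ with $0<\phi\le2$, and it increases with $L$. By the method of moving planes \cite{BN}, applied in the directions orthogonal to $e_1$, $\phi$ is radial and nonincreasing in $x'$. By Lemma \ref{lem:basic}(iv), so is the solution with $u_0=\sigma\phi$.

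Let $\Sigma_1$ be the set of $\sigma\in(0,1]$ for which spreading does not happen, and let
$$\Sigma=\{\sigma\in(0,1]:\ \Omega_\infty\subset C_{R_\kappa}\}.$$
By Lemmas \ref{lem:harn} and \ref{lem:crit}, $\Sigma\subset\Sigma_1$ and $w_\infty\le M$ for $\sigma\in\Sigma_1$. The constant $M$ does not depend on $\eps$, $L$ or $\sigma$.

\medskip
\emph{Step 2. Solutions that do not spread are small.} We claim that for $\sigma\le1$,
\begin{equation}\label{slow}
u(t+\tau,x)\ge e^{-2\eps\tau}u(t,x)\qquad(t,\tau\ge0).
\end{equation}
By \eqref{f}, $f(ku)\ge kf(u)$ for $0\le k\le1$. Hence $e^{-2\eps t}\sigma\phi$ is a lower solution in $\Omega_0$, which gives \eqref{slow} at $t=0$. For the same reason, $e^{-2\eps\tau}u$ is a classical subsolution of the equation in $\{u>0\}$, and it vanishes on the lateral boundary of this set. The function $u(\cdot+\tau,\cdot)$ is a positive classical solution in the same set. The maximum principle gives \eqref{slow}.

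Integrating \eqref{slow} in $\tau$, we find
\begin{equation}\label{small}
u(t,x)\le2\eps w_\infty(x)\le2\eps M\qquad(t\ge0,\ \sigma\in\Sigma_1).
\end{equation}
Let $b=\min_{[0,2\eps M]}f'$, which tends to $a$ as $\eps\to0$. We require $b>\Lambda(r_1)$ and $2\eps M\le\delta$. With $q=(F+u_0)/w_\infty$, equation \eqref{weq} becomes
\begin{equation}\label{almost}
\cA w_\infty+qw_\infty=\ell\chi_{\Omega_\infty\setminus\Omega_0},\qquad b\le q\le a+2\eps\qquad(\sigma\in\Sigma_1).
\end{equation}

\medskip
\emph{Step 3. Sections where $\Omega_0$ is narrow or empty.} We show that there are $\eps_0$ and $L_0$ such that for $\eps\le\eps_0$, $L\ge L_0$ and $\sigma\in\Sigma$:
\begin{itemize}
\item[(A)] $|x'|<R_N+\delta$ at all points of $\Omega_\infty$ with $r(x_1)\le r_1$;
\item[(B)] if $\Omega_\infty$ is unbounded, then \eqref{width} holds in $\{x_1\ge L\}$.
\end{itemize}

Take any $\eps_k\to0$, $L_k\to\infty$ and $\sigma_k$ in the corresponding set $\Sigma$. Take sections $x_1=s_k$ at which the radius of $\Omega_0$ is at most $r_1$, and assume that these radii converge to $r$. By \eqref{almost}, a subsequence of $\mu w_\infty(s_k+\cdot,\cdot)$ converges in $C^1_{\rm loc}$ to a function $\omega$ as in Proposition \ref{prop:liou}. The right side of the equation passes to the limit as in subsection 4.2. So $\omega=0$ outside $C_{R_N}$, and by nondegeneracy (A) holds at $x_1=s_k$ for large $k$. This proves (A).

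For (B), suppose in addition that $s_k\ge L_k$ and that the ranges are unbounded. Then $r=0$. If $\omega\to0$ as $x_1\to+\infty$, then by nondegeneracy $\Omega_\infty$ misses a whole section to the right of $\Omega_0$ for large $k$. Being connected, it lies to the left of that section. It is then bounded by Lemma \ref{lem:agmon}(b), contrary to our assumption. Hence $\omega\equiv W_0$. Since $W_0>0$ in $B'_{R_N}$, (B) follows.

We now fix $\eps\le\eps_0$.

\medskip
\emph{Step 4. Sections where $\Omega_0$ is wide.} Take any $L_k\to\infty$, $\sigma_k\in\Sigma_1$, and sections $x_1=s_k$ at which the radius of $\Omega_0$ is at least $r_1$. By \eqref{almost}, any limit $z$ of $w_\infty(s_k+\cdot,\cdot)$ satisfies $\cA z+bz\le0$ in $C_{r_1}$. By Lemma \ref{lem:ode}(ii) and radial monotonicity, $z\equiv0$.

This has two consequences for large $L$. First, let $\rho'=(\rho+R_\kappa)/2$. By nondegeneracy, $|x'|<\rho'$ at all points of $\Omega_\infty$ with $r(x_1)\ge r_1$. Together with (A) this gives
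\begin{equation}\label{improve}
\Omega_\infty\subset C_{\rho'}\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
Second, $1\notin\Sigma_1$. Otherwise \eqref{small} would give $w_\infty(0)\ge\phi(0)/(2\eps)$, and $\phi(0)$ does not decrease with $L$. We fix such an $L\ge L_0$.

\medskip
\emph{Step 5. The threshold solution is a finger.} Every bounded domain $G\subset C_{R_\kappa}$ has $\lambda_1(G)>\kappa$. So $\Sigma$ contains all small $\sigma$, by Lemma \ref{lem:trap}. By comparison and continuous dependence, $\Sigma=(0,\sigma^*]$ for some $\sigma^*$, and $\sigma^*<1$ by Step 4.

Suppose that $\Omega_\infty$ is bounded for $\sigma=\sigma^*$. Then vanishing happens, and by \eqref{improve} $\overline\Omega_\infty$ lies in a smooth bounded domain $G\subset C_{R_\kappa}$. By Lemma \ref{lem:trap}, $\Sigma$ contains numbers larger than $\sigma^*$, a contradiction. So $\Omega_\infty$ is unbounded. Now (iii) follows from Theorem \ref{thm:tri}, (B) and \eqref{small}.

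\medskip
\emph{Step 6. The threshold is sharp.} Suppose that $\sigma<\tilde\sigma$, where $\sigma\in\Sigma$ has an unbounded range and $\tilde\sigma\in\Sigma_1$. Let $u\le\tilde u$ be the two solutions, and let $z=\tilde w_\infty-w_\infty\ge0$. In the connected set $\Omega_\infty(\sigma)$,
$$\cA z+\int_0^\infty\big(f(\tilde u)-f(u)\big)dt=-(\tilde\sigma-\sigma)\phi.$$
By \eqref{small} the integral is at least $bz$. So $\cA z+bz\le0$ in $\Omega_\infty(\sigma)$, with strict inequality in $\Omega_0$. The strong maximum principle gives $z>0$ in $\Omega_\infty(\sigma)$. By (B) this set contains $(L,\infty)\times B'_{r_1}$, where $z=0$ by Lemma \ref{lem:ode}(ii). So no such pair exists.

Taking $\tilde\sigma=\sigma^*$ proves (i). Taking $\sigma=\sigma^*$ proves (ii) on $(\sigma^*,1]$, and larger values follow by comparison.\hfill$\Box$

\subsection{Problem with large advection: proof of Theorem \ref{thm:large}}
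Let $c_0\le\beta<\beta^*$. The three alternatives were obtained in subsection 4.1. Since $\kappa\le0$, Lemma \ref{lem:trap} applies with any large ball $G$. So for each $\phi$, the set of $\sigma>0$ that give vanishing is open and nonempty. If $\phi\ge1$ on a large ball, the set of $\sigma$ that give spreading is also open and nonempty, by Lemma \ref{lem:crit}. These two disjoint sets cannot cover $(0,\infty)$, and the remaining values of $\sigma$ give transition.

Let $\beta\ge\beta^*$. By \cite[Theorem 2.4]{GLZ}, both free boundaries remain bounded for every solution of the one-dimensional problem. Comparing $u$ with such a solution, regarded as a function of $(t,x_1)$, we find that $\Omega_\infty$ lies in a slab $|x_1|<X$. Since $\lambda_1(\Omega_\infty)\ge0>\kappa$, Lemma \ref{lem:agmon}(a) shows that $\Omega_\infty$ is bounded and that $w_\infty$ is integrable. By \eqref{mean}, vanishing happens.\hfill$\Box$

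\section{Asymptotic shape when spreading happens}
\noindent{\bf Proof of Theorem \ref{thm:shape}.}
Lemmas \ref{lem:S} and \ref{lem:crit} give $\cS\ne\emptyset$ and the convergence to $1$.

\medskip
\emph{Step 1. Planar upper bounds.} We claim that for every unit vector $n$ and every $\delta>0$ there is $C$ such that
\begin{equation}\label{planar}
u(t,x)\le C\exp\big(-\sqrt a\,[x\cdot n-(c(n)+\delta)t]\big).
\end{equation}
If $\beta n_1\le-c_0$, the right side with $\delta=0$ solves $z_t=\cL z$, and \eqref{planar} follows from $u_t\le\cL u$.

If $\beta n_1>-c_0$, choose $c$ with $c(n)<c<\min\{c(n)+\delta,\,c_0+\beta n_1\}$. Then $KP(c-\beta n_1)\le c$ for some $K>1$. By \eqref{f},
$$KU(x\cdot n-ct-X;\,c-\beta n_1),$$
extended by zero, is an upper solution. It lies above $u$ at some large time if $X$ is large enough. Hence $u=0$ for $x\cdot n\ge ct+C$. Since $u$ is bounded, \eqref{planar} follows.

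\medskip
\emph{Step 2. The outer bounds.} Fix $\eps>0$. For $\tau\in[0,1]$ we have
$$\tau\overline\cS=\{y:\ y\cdot n\le\tau c(n)\text{ for all }n\}.$$
By compactness there are $\delta>0$ and finitely many unit vectors $n^i$ with the following property: if $\tau\in[0,1]$ and ${\rm dist}(y,\tau\overline\cS)\ge\eps$, then $y\cdot n^i\ge\tau c(n^i)+2\delta$ for some $i$. For such $\tau$ and $y$, \eqref{planar} gives
$$u(\tau t,ty)\le Ce^{-\sqrt a\,\delta t}.$$
The case $\tau=1$ completes the proof of (i).

The convex hull in (ii) is $\mathcal H=\bigcup_{0\le\tau\le1}\tau\overline\cS$. If ${\rm dist}(y,\mathcal H)\ge\eps$, integration in $\tau$ gives $w(t,ty)\le Cte^{-\sqrt a\,\delta t}$. By nondegeneracy, $t^{-1}\Omega(t)$ lies in the $2\eps$-neighborhood of $\mathcal H$ for large $t$.

\medskip
\emph{Step 3. The inner bound for the range.} Every point of $\mathcal H$ is within $\eps$ of one of finitely many points $\tau_iv_i$, with $0<\tau_i\le1$ and $v_i\in\cS$. By (i), $t\tau_iv_i\in\Omega(\tau_it)\subset\Omega(t)$ for large $t$. This proves (ii).\hfill$\Box$

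\begin{thebibliography}{99}
\bibitem{Ag} S.~Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, {\em On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat., 22 (1991), 1--37.

\bibitem{Caf} L.A.~Caffarelli, {\em The obstacle problem revisited}, J. Fourier Anal. Appl., 4 (1998), 383--402.

\bibitem{DiB} E.~DiBenedetto, {\em Continuity of weak solutions to certain singular parabolic equations}, Ann. Mat. Pura Appl., 130 (1982), 131--176.

\bibitem{DDG} W.~Ding, Y.~Du and Z.~Guo, {\em The Stefan problem for the Fisher-KPP equation with unbounded initial range}, arXiv:2003.10100.

\bibitem{DG} Y.~Du and Z.~Guo, {\em The Stefan problem for the Fisher-KPP equation}, J. Differential Equations, 253 (2012), 996--1035.

\bibitem{DuLin} Y.~Du and Z.~Lin, {\em Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary}, SIAM J. Math. Anal., 42 (2010), 377--405.

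\bibitem{DuLou} Y.~Du and B.~Lou, {\em Spreading and vanishing in nonlinear diffusion problems with free boundaries}, J. Eur. Math. Soc., 17 (2015), 2673--2724.

\bibitem{DMW} Y.~Du, H.~Matano and K.~Wang, {\em Regularity and asymptotic behavior of nonlinear Stefan problems}, Arch. Ration. Mech. Anal., 212 (2014), 957--1010.

\bibitem{DMZ} Y.~Du, H.~Matsuzawa and M.~Zhou, {\em Spreading speed and profile for nonlinear Stefan problems in high space dimensions}, J. Math. Pures Appl., 103 (2015), 741--787.

\bibitem{Duv} G.~Duvaut, {\em R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris S\'er. A, 276 (1973), 1461--1463.

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLL1} H.~Gu, Z.~Lin and B.~Lou, {\em Long time behavior of solutions of a diffusion-advection logistic model with free boundaries}, Appl. Math. Lett., 37 (2014), 49--53.

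\bibitem{GLL2} H.~Gu, Z.~Lin and B.~Lou, {\em Different asymptotic spreading speeds induced by advection in a diffusion problem with free boundaries}, Proc. Amer. Math. Soc., 143 (2015), 1109--1117.

\bibitem{GLZ} H.~Gu, B.~Lou and M.~Zhou, {\em Long time behavior of solutions of Fisher-KPP equation with advection and free boundaries}, J. Funct. Anal., 269 (2015), 1714--1768. (arXiv:1501.05716)

\bibitem{Kr} P.~Kr\"oger, {\em On the spectral gap for compact manifolds}, J. Differential Geom., 36 (1992), 315--330.

\bibitem{LZ} X.~Liang and Z.~Zhen, {\em Reaction-diffusion equations with a Stefan boundary condition: Sharp spreading asymptotics and eventual strict convexity}, arXiv:2612.46427.

\bibitem{ST} P.G.~Saffman and G.I.~Taylor, {\em The penetration of a fluid into a porous medium or Hele-Shaw cell containing a more viscous liquid}, Proc. Roy. Soc. London Ser. A, 245 (1958), 312--329.

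\bibitem{SLZ} N.~Sun, B.~Lou and M.~Zhou, {\em A diffusive Fisher-KPP equation with free boundaries and time-periodic advections}, arXiv:1601.03166.
\end{thebibliography}
\end{document}
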